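# Mean flow dynamics in periodically heated Boussinesq equations: a derivation of the Holton–Lindzen–Plumb model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional, stably stratified Boussinesq equations with Newtonian cooling of rate $\varepsilon$ and viscosity $\varepsilon^\beta$, where $2<\beta<3$. A weak oscillating heat source near the ground emits finitely many internal gravity waves. We prove that, on the time scale $\varepsilon^{-2-\beta}$, the horizontally averaged wind converges uniformly and at an algebraic rate to the solution of the Holton–Lindzen–Plumb model of the quasi-biennial oscillation. The Reynolds number of the model is arbitrary, and the wind may be non-monotone and have critical levels. This justifies the quasilinear, quasi-steady and WKB approximations behind the model, starting from the full nonlinear equations. As an application, we construct solutions whose mean wind reverses any prescribed number of times, with growing amplitude.

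**Keywords:** Boussinesq equations, internal gravity waves, wave–mean flow interaction, quasi-biennial oscillation, multiscale analysis

## 1 Introduction

The wind in the equatorial stratosphere alternates between eastward and westward with a period of about 28 months [1]. This quasi-biennial oscillation is driven by waves whose periods are days or less. The waves deposit momentum where they are damped, and the wind they create determines where later waves are damped. A mathematical description must follow a weak, rapidly oscillating wave field for so long that its Reynolds stress changes the background flow at leading order.

The standard theory is due to Lindzen and Holton [13, 11] and Plumb [15]. In its textbook form, the mean wind $\mathcal U(T,Z)$ at height $Z>0$ satisfies $\mathcal U(T,0)=0$ and
$$
\partial_T\mathcal U=\partial_Z^2\mathcal U-\mathsf{Re}\,\partial_Z\Big(e^{-\int_0^Z(1-\mathcal U)^{-2}}-e^{-\int_0^Z(1+\mathcal U)^{-2}}\Big). \tag{1.1}
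$$
The mechanism has been reproduced in the laboratory [16, 21] and extended to many waves [20]. Computations show periodic, quasi-periodic and chaotic reversals as the Reynolds number $\mathsf{Re}$ increases [17, 12].

The derivation of (1.1) discards wave–wave interactions, assumes that the waves adjust instantly to the wind, and computes them by a WKB expansion. Renaud and Venaille [18] found a distinguished limit in which these steps are formally consistent. Outside such a limit they can fail: in the simulations of [19], wave–wave interactions dominate the reversals. To our knowledge, no convergence theorem has linked the model to the nonlinear fluid equations in any regime. We prove one here.

Let $\mathbb T=\mathbb R/(2\pi k_0^{-1}\mathbb Z)$ and normalize the buoyancy frequency to one. On $\mathbb T\times(0,\infty)$, the velocity $\mathbf u=(u,w)$ and the buoyancy perturbation $b$ solve
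$$
\begin{aligned}
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p&=b\,e_z+\mu\Delta\mathbf u-\mu\rho_\varepsilon(z)\,u\,e_x,\qquad \operatorname{div}\mathbf u=0,\\
\partial_tb+\mathbf u\cdot\nabla b+w&=-\varepsilon b+\kappa\mu\Delta b+Q,
\end{aligned}\tag{1.2}
$$
with $w=\partial_zu=b=0$ at $z=0$. The inverse Prandtl number $\kappa>0$ is fixed. The coefficient $\rho_\varepsilon(z)=\varepsilon\rho(\varepsilon^{1/2}z)$ models a weak drag near the ground, where $\rho\in C_c^\infty(-1,1)$ is even, nonnegative and not identically zero.

Cooling attenuates a wave over a height $\varepsilon^{-1}$, so a wave of amplitude $a$ exerts a mean force of order $\varepsilon a^2$. The viscous force on a wind of order one varying over this height is $\mu\varepsilon^2$. We balance the two by setting
$$
\mu=\varepsilon^\beta,\qquad a=(\varepsilon\mu)^{1/2},\qquad T=\mu\varepsilon^2t,\qquad Z=\varepsilon z.
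$$

Fix finitely many distinct pairs $(k_j,c_j)$ of wavenumbers $k_j\in k_0\mathbb N$ and phase speeds $c_j\ne0$. Put $s_j=\operatorname{sgn}c_j$ and $c_*=\max_j|c_j|$, and assume
$$
k_j(|c_j|+c_*)<1\quad\text{for all }j. \tag{1.3}
$$
Thus every Doppler-shifted frequency stays below the buoyancy frequency. The heating is
$$
Q=a\,\alpha(\varepsilon^2t)\sum_jq_j(z)\cos k_j(x-c_jt).
$$
The smooth function $\alpha:[0,\infty)\to[0,1]$ switches the source on, with $\alpha(0)=0$ and $\alpha=1$ on $[1,\infty)$. Let $m_j=(c_j^{-2}-k_j^2)^{1/2}$. We allow either of two kinds of real profiles.

* **(S) Standing waves.** The $q_j\in C_c^\infty(0,\infty)$ do not depend on $\varepsilon$, and the family $(k_j,c_j,q_j)$ is invariant under $c_j\mapsto-c_j$. We set $\gamma_j=\int q_j\sin(m_jz)\,dz$.
* **(T) Travelling waves.** No symmetry is assumed, and $q_j=\gamma_j\varepsilon^{1/4}\eta(\varepsilon^{1/4}z)\sin(m_jz)$, where $\gamma_j\in\mathbb R$, $\eta\in C_c^\infty(0,1)$ and $\int\eta=2$.

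The corresponding Holton–Lindzen–Plumb model is
$$
\partial_T\mathcal U=\partial_Z^2\mathcal U-\partial_Z\mathcal F[\mathcal U],\qquad \mathcal U|_{Z=0}=0,\qquad \mathcal U|_{T=0}=\mathcal U_0. \tag{1.4}
$$
Its momentum flux is
$$
\mathcal F[\mathcal U]=\sum_js_jF_jE_j[\mathcal U],\qquad F_j=\frac{\gamma_j^2}{2k_jm_jc_j^4},\qquad E_j[\mathcal U](Z)=\exp\Big(-\int_0^ZG_j(|c_j|-s_j\mathcal U)\Big),
$$
where $G_j(r)=k_j^{-1}r^{-2}(1-k_j^2r^2)^{-1/2}$ for $0<r<1/k_j$ and $G_j(r)=\infty$ for $r\le0$. Each wave is therefore fully absorbed at its first *critical level*, where $\mathcal U=c_j$. By a solution we mean a continuous mild solution that is bounded by $c_*$ and Lipschitz in $Z$, uniformly on bounded time intervals.

We write $\bar f$ for the average of $f$ in $x$, and $f^\circ=f-\bar f$. Our main result is the following.

**Theorem 1.1.** *Let $2<\beta<3$ and $\sigma=\frac1{20}\min(\beta-2,3-\beta)$. Assume (1.3) and either (S) or (T). Let $\mathcal U_0\in C_c^\infty(0,\infty)$ satisfy $|\mathcal U_0|\le c_*$. Then (1.4) has a unique global solution $\mathcal U$. For every $T_*>0$ there are $C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, the solution of (1.2) with $\mathbf u(0)=(\mathcal U_0(\varepsilon z),0)$ and $b(0)=0$ satisfies*
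$$
\sup_{z>0}\big|\bar u(t,z)-\mathcal U(\mu\varepsilon^2t,\varepsilon z)\big|\le C\varepsilon^\sigma,\qquad \|\nabla\mathbf u^\circ(t)\|_{L^2}+\|\nabla b(t)\|_{L^2}\le\varepsilon
$$
*for all $0\le t\le T_*/(\mu\varepsilon^2)$.*

There is no smallness condition on the fluxes $F_j$, on the shear $\partial_Z\mathcal U_0$ or on $T_*$. The factor $(1-k_j^2r^2)^{-1/2}$ is the non-hydrostatic correction to Plumb's attenuation rate. It disappears for long waves, which gives (1.1) itself.

**Theorem 1.2.** *Let $2<\beta<3$, $\mathsf{Re}>0$ and $0<k\le1/4$. Take a single standing wave with $k_0=k_1=k_2=k$, $c_{1,2}=\pm1$ and $F_1=F_2=\mathsf{Re}/k$. Let $\mathcal U_0\in C_c^\infty(0,\infty)$ with $|\mathcal U_0|\le1$. Solve (1.2) with $\mathbf u(0)=(\mathcal U_0(\varepsilon z/k),0)$ and $b(0)=0$, and put*
$$
\mathcal U^{k,\varepsilon}(T,Z)=\bar u\big(k^2T/(\mu\varepsilon^2),\,kZ/\varepsilon\big).
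$$

*(i) If $\mathcal U$ solves (1.1) with datum $\mathcal U_0$, then for every $T_*$,*
$$
\limsup_{\varepsilon\to0}\ \sup_{T\le T_*,\,Z>0}|\mathcal U^{k,\varepsilon}-\mathcal U|\le Ck^2,
$$
*with $C$ independent of $k$.*

*(ii) Let $\mathsf{Re}$ exceed an absolute constant and let $n\in\mathbb N$. There are $k$, $\mathcal U_0$, numbers $c,Z_1>0$ and times $0=T_0<\dots<T_n$ such that, for all small $\varepsilon$, the values $W_l=(-1)^l\,\mathcal U^{k,\varepsilon}(T_l,Z_1)$ satisfy $W_0\ge c$ and $W_l\ge2W_{l-1}$ for $1\le l\le n$.*

Part (ii) uses the oscillatory instability of the rest state of (1.1). That instability is well known in the physics literature [15, 21, 22]. The new point is that it occurs in the Boussinesq equations.

Earlier rigorous work on stratified fluids concerns different regimes. Fast wave averaging [9] and the analysis of near-critical reflection [4] do not reach times on which weak waves change their own propagation at leading order. Inviscid damping for stratified flows [3, 2] concerns unforced perturbations of Couette flow or nearby shears. Here the shear is produced by the waves, changes by order one and may have many extrema.

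### 1.1 Strategy of the proof

The time interval is much longer than both the damping time $\varepsilon^{-1}$ and the nonlinear time $a^{-1}$. Four difficulties arise.

**Shear of the size of the damping.** The mean shear feeds perturbations at the rate $\varepsilon|\partial_Z\mathcal U|$, which may far exceed the cooling rate. Moreover, cooling acts only on the buoyancy. We add to the enstrophy a large multiple of a weighted wave action [6], which is the quantity used to symmetrize stratified Couette flow in [3]. The resulting production terms are either small or purely oscillatory. A corrector removes the oscillatory ones. A second corrector, of hypocoercive type [23], transfers the damping to the vorticity.

**Sensitivity of the phase.** A change of order $\varepsilon$ in the wind changes the wave phase by order one, so we cannot expand around the limit $\mathcal U$. We instead place the actual mean flow in the linear operator defining the waves. A similar division, with correctors for oscillating terms, persistent averages kept in the linear operator, and a frequency cut-off, is used in [7] for randomly advected Navier–Stokes equations.

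**Feedback through fine scales.** An error in the waves creates small ripples in the wind, and these scatter the waves. With a WKB ansatz this loop has no small gain. We therefore solve the damped Taylor–Goldstein equation exactly for a filtered wind. The Eliassen–Palm identity [8] then shows that ripples barely affect the momentum flux. The frequencies removed by the filter are controlled by viscosity.

**Critical levels.** The Taylor–Goldstein equation is singular where the wind equals the phase speed [5]. In our regime the wave is smaller than every power of $\varepsilon$ before it arrives there. We can thus regularize the equation at a logarithmic cost.

**Summary.** Bounds on the filtered wind give bounds on the waves, which improve the bounds on the wind. The corrected wave action controls the remainder, and a comparison with (1.4) closes the argument.

### 1.2 Organization of the paper

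Section 2 decomposes the solution and states the bootstrap assumptions. Section 3 treats the limit equation. Sections 4, 5 and 6 estimate the waves, the mean flow and the remainder, respectively. Section 7 proves both theorems. Appendix A contains three auxiliary lemmas.

## 2 Setup and assumptions

### 2.1 Notations

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. For operators, $\|\cdot\|$ is the norm on $L^2$. A prime on a function of $z$ denotes $\partial_z$. Set
$$
\nu=\mu/\varepsilon,\qquad \ell=\varepsilon^{-1/2},\qquad \mathsf L=\log\varepsilon^{-1},\qquad \Lambda=\nu^{-1/2}\varepsilon^{-\sigma}.
$$
The choice of $\sigma\le1/40$ gives
$$
a=\varepsilon\nu^{1/2}=\mu\nu^{-1/2},\qquad a\varepsilon^{-1/2}\le\varepsilon^{1+10\sigma},\qquad \varepsilon\nu^{-1/2}\le\varepsilon^{10\sigma},\qquad 1\le\Lambda\le\varepsilon^{-1}. \tag{2.1}
$$
The notation $f\lesssim g$ means $f\le Cg$, where $C$ depends only on the fixed data and $T_*$. Both $|f|\lessapprox g$ and $f=\mathcal O(g)$ mean $|f|\le C\mathsf L^Cg$. Throughout, $\varepsilon$ is sufficiently small.

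### 2.2 Zonal mean and fluctuation

Extend $u$ evenly and $w,b,q_j$ oddly to $\mathbb T\times\mathbb R$. The standard energy estimates for the fully dissipative two-dimensional Boussinesq system give a unique global solution in $\bigcap_sH^s$. It retains these parities.

Write $\mathbf u^\circ=(-\psi_z^\circ,\psi_x^\circ)$ with $\overline{\psi^\circ}=0$, and set $\zeta^\circ=\Delta\psi^\circ$ and $J(f,g)=f_xg_z-f_zg_x$. Let $A=-\partial_z^2+\rho_\varepsilon$ act on even functions in $L^2(\mathbb R)$. Then (1.2) becomes
$$
\partial_t\bar u+\mu A\bar u=-\partial_z\overline{u^\circ w}=\overline{\psi^\circ_x\zeta^\circ}, \tag{2.2}
$$
$$
\begin{aligned}
\partial_t\zeta^\circ+\bar u\zeta^\circ_x-\bar u''\psi^\circ_x+J(\psi^\circ,\zeta^\circ)^\circ&=b_x+\mu\Delta\zeta^\circ-\mu\partial_z(\rho_\varepsilon\psi_z^\circ),\\
\partial_tb+\bar ub_x+\psi_x^\circ+J(\psi^\circ,b)&=-\varepsilon b+\kappa\mu\Delta b+Q.
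\end{aligned}\tag{2.3}
$$
Let $\Pi$ be the spectral projection of $A$ onto $[0,\Lambda^2]$. We split the wind as
$$
U=\Pi\bar u,\qquad \tilde U=\bar u-U.
$$

### 2.3 Waves on the filtered wind

Let $\delta=\mathsf L^{-4}$. Fix a smooth nondecreasing function $\chi$ with $\chi(r)=1$ for $r\le0$ and $\chi(r)=r$ for $r\ge2$. Define
$$
r_j=|c_j|-s_jU,\qquad V_j=-s_j\delta\chi(r_j/\delta),\qquad \tilde V_j=V_j-i\varepsilon/k_j.
$$
Thus $|V_j|\ge\delta$ everywhere, and $V_j=U-c_j$ wherever $r_j\ge2\delta$. At each time, let $\phi_j\in H^2\cap H_0^1(0,\infty)$ and $B_j$ be given by
$$
\mathcal T_j\phi_j:=\phi_j''+\Big(\frac1{V_j\tilde V_j}-k_j^2-\frac{V_j''}{V_j}\Big)\phi_j=f_j:=\frac{q_j}{ik_jV_j\tilde V_j},\qquad B_j=\frac{q_j-ik_j\phi_j}{ik_j\tilde V_j}. \tag{2.4}
$$
Equivalently,
$$
V_j(\phi_j''-k_j^2\phi_j)-V_j''\phi_j=B_j,\qquad (ik_jV_j+\varepsilon)B_j+ik_j\phi_j=q_j. \tag{2.5}
$$
The potential in $\mathcal T_j$ is bounded. Its imaginary part $\varepsilon/(k_jV_j|\tilde V_j|^2)$ has a fixed sign and is bounded away from zero. Hence $\mathcal T_j$ is invertible and $\phi_j$ depends smoothly on time. When $\|U\|_{L^\infty}\lesssim1$, we have
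$$
\|\mathcal T_j^{-1}\|\lesssim\varepsilon^{-1}. \tag{2.6}
$$

The odd extensions of $\phi_j$ and $B_j$ solve (2.5) on $\mathbb R$ and are smooth. We set
$$
(\Psi,B)=\alpha(\varepsilon^2t)\sum_j\Re\big((\phi_j,B_j)e^{ik_j(x-c_jt)}\big).
$$
The remainder $v$ is defined by
$$
\psi=\psi^\circ-a\Psi,\qquad\theta=b-aB,\qquad v=(\zeta,\vartheta)=(\Delta\psi,|\nabla|\theta).
$$
Since $\bar\psi=0$, we have $\|\nabla\psi\|_{L^\infty_zL^2_x}\lesssim\|\psi\|_{H^2}\lesssim\|v\|$.

### 2.4 Bootstrap assumptions

Choose $U_*>c_*$ with $k_j(|c_j|+U_*)<1$ for all $j$. Put
$$
[f]=\|f'\|_{L^\infty}+\ell^{-1}\|f\|_{L^\infty(-\ell,\ell)}.
$$
In Sections 4–6 we work on an interval $[0,t_*]$, with $t_*\le T_*/(\mu\varepsilon^2)$, on which
$$
[U]\le\varepsilon\mathsf L^2,\qquad \|AU\|\le\varepsilon^{1+\sigma/2},\qquad \|U\|_{L^\infty}\le U_*,\qquad\|v\|\le\varepsilon^\sigma a. \tag{2.7}
$$
All constants are independent of $t_*$.

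On the range of $\Pi$ we have $\|f\|_{H^r}\lesssim\Lambda^r\|f\|$ for $r=1,2$. Since $U''=\rho_\varepsilon U-AU$ and $\|\rho_\varepsilon U\|\lessapprox\varepsilon^{5/4}$, the assumptions imply
$$
\|U''\|\lesssim\varepsilon^{1+\sigma/2},\qquad \|U'''\|+\|U''\|_{L^\infty}\lesssim1,\qquad\|U''''\|\lesssim\varepsilon^{-1}. \tag{2.8}
$$

## 3 Limit equation

This section uses only the bounds $r^{-2}\lesssim G_j(r)\lesssim r^{-2}$ and $|G_j'(r)|\lesssim r^{-3}$ for $0<r\le|c_j|+U_*$. It therefore also applies to (1.1).

**Lemma 3.1.** *Let $W,W_1$ be continuous on $[0,\infty)$ and bounded by $U_*$. Suppose that $W(0)=0$ and that $W$ is $M$-Lipschitz, with $M\ge1$. Then*
$$
\|\partial_Z\mathcal F[W]\|_{L^1}\lesssim1,\qquad\|\partial_Z\mathcal F[W]\|_{L^\infty}\lesssim M^2,\qquad \|\mathcal F[W_1]-\mathcal F[W]\|_{L^\infty}\lesssim M\|W_1-W\|_{L^\infty}.
$$

*Proof.* Fix $j$ and let $r=|c_j|-s_jW$. Below the first zero of $r$, put $I(Z)=\int_0^Zr^{-2}$. Since $|\partial_Z(1/r)|\le Mr^{-2}$,
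$$
\max_{[0,Z]}r^{-1}\le r(0)^{-1}+MI(Z). \tag{3.1}
$$
Thus $E_j[W]$ decreases continuously to zero at the first zero of $r$, if there is one. Monotonicity gives the first bound. The second follows from $|\partial_ZE_j|\lesssim r^{-2}e^{-I/C}\lesssim M^2$.

Let $d=\|W_1-W\|_{L^\infty}$. We may assume $0<2d<|c_j|$. Let $Z_d\le\infty$ be the first point where $r=2d$. On $[0,Z_d]$, replacing $W$ by a convex combination of $W$ and $W_1$ changes $r$ by at most a factor of two. Differentiating along this segment and using (3.1), we obtain
$$
|E_j[W_1]-E_j[W]|(Z)\lesssim d\,\max_{[0,Z]}r^{-1}\,Ie^{-I/C}\lesssim Md.
$$
Beyond $Z_d$, both functions are at most $e^{-I(Z_d)/C}\lesssim(1+I(Z_d))^{-1}$. By (3.1), this is $\lesssim Md$. ∎

**Proposition 3.2.** *For $\mathcal U_0$ as in Theorem 1.1, equation (1.4) has a unique global solution.*

*Proof.* The Dirichlet heat semigroup on a half-line satisfies
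$$
\|e^{T\Delta}\partial_Zh\|_{L^\infty}\lesssim T^{-1/2}\|h\|_{L^\infty},\qquad \|\partial_Ze^{T\Delta}h\|_{L^\infty}\lesssim\min\big(T^{-1}\|h\|_{L^1},T^{-1/2}\|h\|_{L^\infty}\big). \tag{3.2}
$$
Let $W^\sharp$ be the truncation of $W$ to $[-c_*,c_*]$, and consider the map
$$
W\mapsto e^{T\Delta}\mathcal U_0-\int_0^Te^{(T-T')\Delta}\partial_Z\mathcal F[W^\sharp(T')]\,dT'.
$$
We let it act on bounded continuous functions on $[0,T_*]\times[0,\infty)$ that vanish at $Z=0$ and are $M$-Lipschitz in $Z$. By Lemma 3.1 and (3.2), the image has Lipschitz constant $\lesssim1+\log M$. This is at most $M$ when $M$ is large. The same estimates make the map a contraction in the supremum norm with a sufficiently strong exponential weight in time.

The force is bounded in $L^2$, so the fixed point $\mathcal U$ belongs to $H^1_TL^2_Z\cap L^2_TH^2_Z$. On the open set $\{\mathcal U>c_*\}$, we have $E_j[\mathcal U^\sharp]=0$ whenever $c_j>0$. Each other wave exerts the force $F_j\partial_ZE_j\le0$. Testing with $(\mathcal U-c_*)_+$ gives $\mathcal U\le c_*$, and similarly $\mathcal U\ge-c_*$. The truncation is therefore inactive. Uniqueness follows from Lemma 3.1, (3.2) and the singular Grönwall inequality. ∎

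## 4 The Taylor–Goldstein problem

We omit the index $j$ when treating a single wave, and write $m_0$ for $m_j$. In both cases (S) and (T), the profile $q$ is supported in $(0,z_0)$ with $z_0\lesssim\varepsilon^{-1/4}$, and
$$
\|q\|_{L^1}+\|q\|_{H^3}\lesssim1,\qquad\int_0^\infty q\sin(m_0z)\,dz=\gamma+\mathcal O(\varepsilon^{1/4}).
$$
For $z\ge0$, define
$$
m=(V^{-2}-k^2)^{1/2},\qquad g=G(|V|)=\frac1{k|V|^3m},\qquad n=-sm+\frac{i\varepsilon g}2,
$$
$$
\Theta(z)=\int_0^zn,\qquad\varpi(z)=\exp\Big(-\frac\varepsilon4\int_0^zg\Big).
$$
By (2.7), both $m$ and $g$ are $\gtrsim1$ and $\lessapprox1$. In particular $\|\varpi\|\lesssim\varepsilon^{-1/2}$. On $[0,z_0]$ we have $U=\mathcal O(\varepsilon^{1/2})$, so there
$$
V=-c+\mathcal O(\varepsilon^{1/2}),\qquad n=-sm_0+\mathcal O(\varepsilon^{1/2}),\qquad\Theta=-sm_0z+\mathcal O(\varepsilon^{1/4}). \tag{4.1}
$$
Let $z_*\le\infty$ be the first height at which $r=2\delta$. Applying (3.1) in the variable $Z=\varepsilon z$, with $M=\mathsf L^2$, gives
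$$
\varpi(z)\le e^{-\mathsf L^2/C}e^{-\varepsilon(z-z_*)/C}\qquad\text{for }z\ge z_*. \tag{4.2}
$$

### 4.1 Pointwise bounds

**Lemma 4.1.** *We have $|\phi|\lesssim\varpi$ and $|\phi'|+|\phi''|+|B_j|+|B_j'|\lessapprox\varpi$. Moreover,*
$$
\|\phi\|_{H^3}+\|B_j\|_{H^2}\lessapprox\varepsilon^{-1/2},\qquad\|\phi\|_{H^4}\lessapprox\varepsilon^{-1}.
$$

*Proof.* We use the Liouville–Green method [14]. The functions $y_\pm=n^{-1/2}e^{\pm i\Theta}$ are annihilated by
$$
\mathcal T_0=\partial_z^2+n^2-n^{1/2}(n^{-1/2})'',
$$
and $y_-y_+'-y_-'y_+=2i$. Both $n^2$ and $(V\tilde V)^{-1}-k^2$ equal $m^2+i\varepsilon/(kV^3)+\mathcal O(\varepsilon^2)$. Therefore
$$
\mathcal T=\mathcal T_0+\mathsf e,\qquad|\mathsf e|\lessapprox|U''|+\varepsilon^2.
$$
The Dirichlet Green function of $\mathcal T_0$ is
$$
\mathcal G(z,z')=-(n^{-1/2}\sin\Theta)(z_<)\,y_+(z_>),\qquad z_<=\min(z,z'),\quad z_>=\max(z,z').
$$
It satisfies $|\mathcal G|\lesssim\varpi(z_>)^2/\varpi(z_<)^2$, so $|\mathcal G(z,z')|\varpi(z')\lesssim\varpi(z)e^{-\varepsilon|z-z'|/C}$. Consequently,
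$$
|\mathcal G(\varpi h)|\lesssim\varpi\min\big(\|h\|_{L^1},\ \varepsilon^{-1/2}\|h\|,\ \varepsilon^{-1}\|h\|_{L^\infty}\big).
$$
The same estimate holds for $\partial_z\mathcal G$, with $\lessapprox$ in place of $\lesssim$.

By (2.8), the operator $\mathcal G\mathsf e$ has norm $\mathcal O(\varepsilon^{1/2})$ on $\varpi L^\infty$. By (4.1), $\|f/\varpi\|_{L^1}\lesssim1$. The Neumann series for $\phi=\mathcal Gf-\mathcal G(\mathsf e\phi)$ therefore converges to the solution of (2.4), and
$$
|\phi|\lesssim\varpi,\qquad|\phi'|\lessapprox\varpi,\qquad|\phi-\mathcal Gf|+|(\phi-\mathcal Gf)'|\lessapprox\varepsilon^{1/2}\varpi. \tag{4.3}
$$
The remaining bounds follow from (2.4), its first two derivatives, and (2.8). ∎

### 4.2 Momentum flux

The flux carried by the $j$-th wave is $\Phi_j=-\frac{k_j}2\Im(\phi_j'\phi_j^*)$, where $*$ denotes complex conjugation. Let $\Phi=\sum_j\Phi_j$.

**Lemma 4.2.** *We have $\|\Phi'\|_{L^1}\lesssim1$ and $\|\Phi'\|\lessapprox\varepsilon^{1/8}$. For $z\ge\ell$,*
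$$
\Phi(z)=\mathcal F[U(\cdot/\varepsilon)](\varepsilon z)+\mathcal O(\varepsilon^{1/4}).
$$

The first bound has no logarithmic loss. This is needed to close the first assumption in (2.7).

*Proof.* Step 1: Derivative. Equation (2.4) gives the Eliassen–Palm identity
$$
\Phi_j'=\frac{\varepsilon|\phi|^2}{2V|\tilde V|^2}-\frac k2\Im(f\phi^*).
$$
The second term is $\lesssim|q|$. The first has a fixed sign, and $\Phi_j(0)=\Phi_j(\infty)=0$. Hence both have $L^1$ norm $\lesssim1$.

The first term is $\mathcal O(\varepsilon^{1/2})$ in $L^2$. In case (T), the second has norm $\lesssim\|q\|\lesssim\varepsilon^{1/8}$. In case (S), (4.1) and (4.3) give
$$
\Im(f\phi^*)(z)=-\frac{s\,q(z)}{m_0k^2c^4}\int_0^\infty\sin(m_0z)\sin(m_0z')q(z')\,dz'+\mathcal O(\varepsilon^{1/4}|q(z)|).
$$
The main terms cancel between the waves of speeds $c$ and $-c$. This proves the $L^2$ bound.

Step 2: Value above the source. For $z\ge z_0$, we have $\mathcal Gf=\Gamma y_+$, where
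$$
\Gamma=-\int_0^\infty n^{-1/2}\sin\Theta\,f\,dz,\qquad|\Gamma|^2=\frac{\gamma^2}{m_0k^2c^4}+\mathcal O(\varepsilon^{1/4}).
$$
Also $\Im(y_+'y_+^*)=(-s+\mathcal O(\varepsilon))\varpi^4$. Thus (4.3) yields $\Phi_j=s_jF_j\varpi^4+\mathcal O(\varepsilon^{1/4})$. The functions $\varpi^4(z)$ and $E_j[U(\cdot/\varepsilon)](\varepsilon z)$ agree for $z\le z_*$. Beyond $z_*$, both are at most $e^{-\mathsf L^2/C}$ by (4.2). ∎

### 4.3 Time derivative

A dot denotes the time derivative of an amplitude. In particular, $\dot\Psi$ and $\dot B$ are obtained by differentiating $\alpha\phi_j$ and $\alpha B_j$, but not the exponentials.

**Lemma 4.3.** *We have*
$$
\|\dot U\|_{H^2}+\|\dot\phi_j\|_{H^2}+\|\dot\Psi\|_{H^2}+\|\dot B\|_{H^1}\lessapprox\varepsilon^{1+9\sigma}.
$$

*Proof.* By (2.2), (2.7) and Lemma 4.1,
$$
\|\dot U\|\lesssim\mu\|AU\|+\|\psi_x^\circ\|_{L_z^\infty L_x^2}\|\zeta^\circ\|\lessapprox a^2\varepsilon^{-1/2}.
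$$
Since $\dot U$ lies in the range of $\Pi$ and $\Lambda a=\varepsilon^{1-\sigma}$, (2.1) gives
$$
\varepsilon^{-1}\|\dot U\|_{H^1}+\|\dot U\|_{H^2}\lessapprox\varepsilon^{1+9\sigma}+\varepsilon^{3/2-2\sigma}\lesssim\varepsilon^{1+9\sigma}.
$$
Differentiating (2.4) in time, we find
$$
\mathcal T\dot\phi=(\dot V''/V)\phi+\mathcal O(|\dot U|).
$$
With $h=\dot V/V$, we also have
$$
\mathcal T(h\phi)=hf+2h'\phi'+h''\phi=(\dot V''/V)\phi+\mathcal O(|\dot U|+|\dot U'|).
$$
The second derivatives cancel on subtraction. By (2.6) and the equation, $\mathcal T^{-1}$ maps $L^2$ to $H^2$ with norm $\mathcal O(\varepsilon^{-1})$. Hence
$$
\|\dot\phi\|_{H^2}\lessapprox\varepsilon^{-1}\|\dot U\|_{H^1}+\|\dot U\|_{H^2}.
$$
The formula for $B_j$ gives the same bound on $\|\dot B_j\|_{H^1}$. Differentiating $\alpha(\varepsilon^2t)$ contributes $\mathcal O(\varepsilon^{3/2})$. ∎

## 5 Mean flow estimates

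Two waves with the same wavenumber exert an oscillating mean force:
$$
\overline{\Psi_x\Delta\Psi}=-\alpha^2\Phi'+\alpha^2\sum_{j\ne l,\ k_j=k_l}\frac{k_j}2\Im\big(\phi_j''\phi_l^*e^{-ik_j(c_j-c_l)t}\big).
$$
We remove the last sum with the corrector
$$
\mathcal C=a^2\alpha^2\sum_{j\ne l,\ k_j=k_l}\frac{\Re\big(\phi_j''\phi_l^*e^{-ik_j(c_j-c_l)t}\big)}{2(c_j-c_l)}.
$$
By Lemma 4.1, $\|\mathcal C\|_{H^2}\lessapprox a^2\varepsilon^{-1}=\mu$. In the time variable $\tau=\mu t\le T_*\varepsilon^{-2}$, the function $Y=\bar u-\mathcal C$ solves
$$
\partial_\tau Y+AY=-\varepsilon(\alpha^2\Phi'+h_1'+h_2),\qquad Y(0)=\mathcal U_0(\varepsilon|z|). \tag{5.1}
$$
Here $a^2h_1$ is the part of $\overline{u^\circ w}$ containing at least one factor of $\psi$. The term $a^2h_2$ consists of $\mu A\mathcal C$ and the derivative of the amplitudes in $\mathcal C$. Lemmas 4.1 and 4.3, together with $\|v\|\le a$ and $\mu^2/a^2=\nu\le\varepsilon$, give
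$$
\|h_1\|_{H^1}\lessapprox\|v\|/a,\qquad\|h_2\|\lessapprox\varepsilon. \tag{5.2}
$$

**Proposition 5.1.** *On $[0,t_*]$,*
$$
[U]\lesssim\varepsilon\mathsf L,\qquad\|AU\|\lessapprox\varepsilon^{1+\sigma},\qquad\|\tilde U\|_{H^1}\lessapprox\varepsilon^{2\sigma}a.
$$

*Proof.* The initial datum vanishes on the support of $\rho_\varepsilon$, so
$$
\|A^{1/2}Y(0)\|\lesssim\varepsilon^{1/2},\qquad\|AY(0)\|\lesssim\varepsilon^{3/2}. \tag{5.3}
$$
By Lemma A.1, its contributions to the three quantities are $\lesssim\varepsilon$, $\varepsilon^{3/2}$ and $\Lambda^{-1}\varepsilon^{3/2}$. Those of $\mathcal C$ are $\lessapprox\mu$, $\mu$ and $\Lambda^{-1}\mu$. All are admissible, since $\Lambda^{-1}\varepsilon^{1+\sigma}=\varepsilon^{2\sigma}a$.

The right side of (5.1) is $\mathcal O(\varepsilon^{1+\sigma})$ in $L^2$. The spectral theorem gives
$$
\|A\Pi e^{-\tau A}\|\le\min(\Lambda^2,\tau^{-1}),\qquad\|(1-\Pi)e^{-\tau A}\|_{L^2\to H^1}\lesssim\tau^{-1/2}e^{-\tau\Lambda^2/2}.
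$$
Their integrals over $(0,T_*\varepsilon^{-2})$ are $\lesssim\mathsf L$ and $\lesssim\Lambda^{-1}$. Duhamel's formula proves the last two claims.

For the first claim, Lemma A.1 gives $[\Pi e^{-\tau A}h]\lesssim\tau^{-3/4}\|e^{-\tau A/2}h\|$. The kernel of $e^{-\tau A}$ is dominated by the free heat kernel. By duality, we also have $\|e^{-\tau A/2}h'\|\lesssim\tau^{-1/2}\|h\|$. Lemma 4.2 and (5.2) now yield
$$
\begin{aligned}
[\Pi e^{-\tau A}\Phi']&\lesssim\min(\tau^{-3/4},\tau^{-1}),\\
[\Pi e^{-\tau A}h_1']&\lessapprox\varepsilon^\sigma\min(\tau^{-3/4},\tau^{-5/4}),\\
[\Pi e^{-\tau A}h_2]&\lessapprox\varepsilon\tau^{-3/4}.
\end{aligned}
$$
The sum of their time integrals is $\lesssim\mathsf L$. ∎

## 6 Stability of the wave field

### 6.1 Error system

Subtracting (2.5) from (2.3), we obtain
$$
\begin{aligned}
\partial_t\zeta+U\zeta_x-\theta_x-\mu\Delta\zeta&=-aJ(\Psi,\zeta)^\circ+\mathsf r_1,\\
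\partial_t\theta+U\theta_x+\psi_x+\varepsilon\theta-\kappa\mu\Delta\theta&=-aJ(\Psi,\theta)+\mathsf r_2,
\end{aligned}\tag{6.1}
$$
where
$$
\begin{aligned}
\mathsf r_1={}&U''\psi_x-J(\psi,\zeta)^\circ-aJ(\psi,\Delta\Psi)^\circ-a^2J(\Psi,\Delta\Psi)^\circ-(\tilde U\zeta_x^\circ-\tilde U''\psi_x^\circ)\\
&+a\mu\Delta^2\Psi-\mu\partial_z(\rho_\varepsilon\psi_z^\circ)-a(\Delta\dot\Psi+\mathsf e_1),\\
\mathsf r_2={}&-J(\psi,\theta)-aJ(\psi,B)-a^2J(\Psi,B)-\tilde Ub_x+a\kappa\mu\Delta B-a(\dot B+\mathsf e_2).
\end{aligned}
$$
The terms $\mathsf e_1,\mathsf e_2$ come from regularizing the critical levels. With $d_j=U-c_j-V_j$, they are
$$
(\mathsf e_1,\mathsf e_2)=\alpha\sum_j\Re\Big(ik_j\big(d_j(\phi_j''-k_j^2\phi_j)-d_j''\phi_j,\ d_jB_j\big)e^{ik_j(x-c_jt)}\Big).
$$
Since $d_j$ vanishes for $|z|\le z_*$, Lemma 4.1 and (4.2) give $\|\mathsf e_1\|+\|\mathsf e_2\|_{H^1}\le\varepsilon^2$.

### 6.2 Lower order error terms

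Let $N(f)^2=\|f\|^2+\nu\|\nabla f\|^2$, and let $N^*$ be the dual norm. Then $N^*(f)\le\|f\|$, while $N^*(\partial_if)$ and $N^*(|\nabla|f)$ are at most $\nu^{-1/2}\|f\|$.

**Lemma 6.1.** *We have*
$$
N^*(\mathsf r_1)+N^*(|\nabla|\mathsf r_2)\lessapprox\varepsilon^{1+\sigma/2}N(v)+\varepsilon^{1+2\sigma}a.
$$

*Proof.* Step 1: Terms quadratic in the remainder. Hölder's inequality, Sobolev embedding and $\nu\ge\varepsilon^2$ give
$$
\|f\nabla\psi\|\lesssim\|\psi\|_{H^2}\|f\|_{H^{\sigma/2}}\lesssim\varepsilon^{-\sigma/2}\|v\|N(f).
$$
Write $J(\psi,\zeta)$ in divergence form, and apply this with $f=\zeta$ and $f=\nabla\theta$. The contribution of $J(\psi,\zeta)$ and $J(\psi,\theta)$ is
$$
\lesssim\nu^{-1/2}\varepsilon^{\sigma/2}aN(v)=\varepsilon^{1+\sigma/2}N(v).
$$

Step 2: Terms containing the waves. Recall that $\Psi$ and $B$ have finitely many modes in $x$. By Lemma 4.1,
$$
\|J(\psi,\Delta\Psi)\|+\|\nabla J(\psi,B)\|\lessapprox\varepsilon^{-1/2}\|v\|,\qquad\|J(\Psi,\Delta\Psi)\|+\|\nabla J(\Psi,B)\|\lessapprox\varepsilon^{-1/2}.
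$$
The viscous, diffusive and drag terms contribute at most a constant times
$$
\mu\nu^{-1/2}\big(a\|\Psi\|_{H^3}+a\|B\|_{H^2}+\|v\|\big).
$$
With their prefactors, all these terms are $\lessapprox a^2\varepsilon^{-1/2}\le\varepsilon^{1+10\sigma}a$. By Lemma 4.3, the terms with $\dot\Psi,\dot B,\mathsf e_1,\mathsf e_2$ are $\lessapprox\varepsilon^{1+9\sigma}a$.

Step 3: Terms containing the wind. By (2.8), $\|U''\psi_x\|\lesssim\varepsilon^{1+\sigma/2}\|v\|$. Next,
$$
\tilde U\zeta_x^\circ-\tilde U''\psi_x^\circ=\partial_x(\tilde U\psi_{xx}^\circ)+\partial_z(\tilde U\psi^\circ_{xz}-\tilde U'\psi^\circ_x).
$$
We estimate the wave factors in $L^\infty$. By Proposition 5.1, this expression and $\tilde Ub_x$ contribute
$$
\lessapprox\nu^{-1/2}\|\tilde U\|_{H^1}(a+\|v\|)\lessapprox\varepsilon^{1+2\sigma}a.\qquad∎
$$

### 6.3 Corrected wave action

**Proposition 6.2.** *On $[0,t_*]$, we have $\|v\|\lessapprox\varepsilon^{2\sigma}a$.*

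*Proof.* In this proof, $K=(k,m)$ is the Fourier variable and $\xi=m/k$. Define the multipliers
$$
H=\frac{ik}{|K|},\qquad\omega=\frac{|k|}{|K|}=(1+\xi^2)^{-1/2},\qquad\Sigma=\frac{km}{|K|^2},
$$
all equal to zero for $k=0$. The operator $H$ is skew-adjoint, $|\Sigma|\le\omega\le1$, and $\partial_\xi\omega=-\omega\Sigma$.

Let $p$ be a symbol depending only on $\xi$ and $\operatorname{sgn}k$. Since nonzero modes have $|k|\ge k_0$, Lemma A.2, applied for each $k$, and (2.8) give
$$
\big\|[p,U\partial_x]-U'\partial_\xi p\big\|+\big\|[p,U']\big\|\lesssim\varepsilon^{1+\sigma/2}\|p\|_{C^2_\xi}. \tag{6.2}
$$
We call a quantity *negligible* if it is
$$
\mathcal O\big(\varepsilon^{1+\sigma/2}N(v)^2+\varepsilon^{1+2\sigma}aN(v)\big).
$$

Step 1: Symmetric form. We have $\theta_x=H\vartheta$ and $-|\nabla|\psi_x=H\zeta$. Lemma A.2 with the symbol $|K|$ gives
$$
\big\|[|\nabla|,U]H-U'\Sigma\big\|\lesssim\varepsilon^{1+\sigma/2}.
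$$
Thus (6.1) becomes
$$
\begin{aligned}
\partial_t\zeta+U\zeta_x&=H\vartheta+\mu\Delta\zeta+\mathsf t_1+\mathsf r_1,\\
\partial_t\vartheta+U\vartheta_x&=H\zeta-\varepsilon\vartheta-U'\Sigma\vartheta+\kappa\mu\Delta\vartheta+\mathsf t_2+\tilde{\mathsf r}_2.
\end{aligned}\tag{6.3}
$$
Here $\tilde{\mathsf r}_2$ obeys the bound of Lemma 6.1 in $N^*$, and
$$
\mathsf t=-a\big(J(\Psi,\zeta)^\circ,\ |\nabla|J(\Psi,\theta)\big),\qquad N^*(\mathsf t)\lessapprox a\nu^{-1/2}\|v\|=\varepsilon\|v\|.
$$

Step 2: Transport by the waves. Put $R=\mathsf L^4$ and $P=1+R\omega$. The symbol $\omega$ satisfies
$$
|\omega(K)-\omega(K')|\,|K'|\le2|K-K'|.
$$
Young's convolution inequality therefore gives
$$
\|[\omega,J(\Psi,\cdot)]\|\lesssim\big\||K|^2\hat\Psi\big\|_{L^1}\lesssim\sum_j\|\phi_j\|_{H^3}\lessapprox\varepsilon^{-1/2}.
$$
Since $J(\Psi,\cdot)$ is skew-adjoint, $|\langle Pf,J(\Psi,f)\rangle|\lessapprox\varepsilon^{-1/2}\|f\|^2$. Moreover,
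$$
\langle P\vartheta,|\nabla|J(\Psi,\theta)\rangle=\sum_i\big\langle P\partial_i\theta,\ J(\Psi,\partial_i\theta)+J(\partial_i\Psi,\theta)\big\rangle.
$$
Hence $|\langle Pv,\mathsf t\rangle|\lessapprox a\varepsilon^{-1/2}\|v\|^2$, which is negligible by (2.1).

Step 3: Production by the shear. The terms containing $H$ cancel in $\frac d{dt}\langle Pv,v\rangle$. By (6.2), up to negligible terms,
$$
-\langle Pv,Uv_x\rangle=-\tfrac12\langle[P,U\partial_x]v,v\rangle=\langle Xv,v\rangle,\qquad X:=\tfrac R2U'\omega\Sigma,
$$
and
$$
-\langle P\vartheta,U'\Sigma\vartheta\rangle=-\langle\vartheta,U'\Sigma\vartheta\rangle-2\langle X\vartheta,\vartheta\rangle.
$$
Our choice of $R$ ensures that
$$
|\langle\vartheta,U'\Sigma\vartheta\rangle|\le\varepsilon\mathsf L^2\|\vartheta\|\|\omega\vartheta\|\le\tfrac\varepsilon2\langle P\vartheta,\vartheta\rangle.
$$
Consequently, up to negligible terms,
$$
\frac12\frac d{dt}\langle Pv,v\rangle\le\langle X\zeta,\zeta\rangle-\langle X\vartheta,\vartheta\rangle-\frac\varepsilon2\|\vartheta\|^2-\mu\|\nabla\zeta\|^2-\kappa\mu\|\nabla\vartheta\|^2. \tag{6.4}
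$$

Step 4: Correctors. Define
$$
p_1=-i\operatorname{sgn}(k)\Sigma,\qquad p_2=\frac\varepsilon4\,\frac{-i\operatorname{sgn}(k)\,\omega}{\omega^2+k_0^2\nu},\qquad S=\frac R2U'p_1+p_2,\qquad\Xi=\frac{\omega^2}{\omega^2+k_0^2\nu}.
$$
These operators preserve real functions, and $SH=X+\frac\varepsilon4\Xi$. By (6.2), $\|HS-SH\|\lessapprox\varepsilon^{1+\sigma/2}$.

We have $\|p_1\|_{C^2_\xi}\lesssim1$ and $\|p_2\|_{C^2_\xi}\lesssim\varepsilon\nu^{-1/2}\le\varepsilon^{10\sigma}$. Also $N(U'f)\lessapprox\varepsilon N(f)$, because $\|U''f\|\lesssim\|U''\|\|f\|_{H^1}$. Thus $S$ and its adjoint have norm $\mathcal O(\varepsilon^{10\sigma})$, both on $L^2$ and for the norm $N$. By (6.2) and Lemma 4.3,
$$
\|[S,U\partial_x]\|+\|\partial_tS\|\lessapprox\varepsilon^{1+9\sigma}.
$$

Apart from $H\vartheta$ and $H\zeta$, every term on the right of (6.3) has $N^*$ norm $\lessapprox\varepsilon N(v)+\varepsilon^{1+2\sigma}a$. Up to negligible terms, it follows that
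$$
\begin{aligned}
\frac d{dt}\langle S\zeta,\vartheta\rangle&=\langle SH\vartheta,\vartheta\rangle-\langle HS\zeta,\zeta\rangle\\
&=\langle X\vartheta,\vartheta\rangle-\langle X\zeta,\zeta\rangle+\frac\varepsilon4\big(\langle\Xi\vartheta,\vartheta\rangle-\langle\Xi\zeta,\zeta\rangle\big).
\end{aligned}\tag{6.5}
$$

Step 5: Conclusion. Let $\mathcal E=\frac12\langle Pv,v\rangle+\langle S\zeta,\vartheta\rangle$, so that $\frac14\|v\|^2\le\mathcal E\le R\|v\|^2$. The terms containing $X$ cancel in the sum of (6.4) and (6.5). We have $0\le\Xi\le1$, and $\varepsilon(1-\Xi)\le\mu|K|^2$ for $k\ne0$. Since $\bar\zeta=0$, we obtain, up to negligible terms,
$$
\frac{d\mathcal E}{dt}\le-\frac\varepsilon4\|v\|^2-\frac{3\mu}4\|\nabla\zeta\|^2-\kappa\mu\|\nabla\vartheta\|^2\le-\frac\varepsilon CN(v)^2.
$$
Absorbing the negligible terms by Young's inequality yields
$$
\frac{d\mathcal E}{dt}+\frac{\varepsilon}{CR}\mathcal E\le C\mathsf L^C\varepsilon^{1+4\sigma}a^2.
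$$
Since $\alpha(0)=0$, we have $v(0)=0$. The claim follows by integration. ∎

## 7 Final comparison argument and conclusion

### 7.1 Proof of Theorem 1.1

By (5.3) and Lemma A.1, the inequalities (2.7) are strict at $t=0$. All quantities in them are continuous in time. Let $[0,t_*]$ be the largest subinterval of $[0,T_*/(\mu\varepsilon^2)]$ starting at zero on which they hold. Propositions 5.1 and 6.2 strictly improve the first, second and fourth. It remains to compare the wind with $\mathcal U$.

Regard all functions as functions of $(T,Z)$, and put $D=Y-\mathcal U$ and $d(T)=\|D(T)\|_{L^\infty}$. Section 5 gives
$$
\|Y-U\|_{L^\infty}+\|Y-\bar u\|_{L^\infty}\le\varepsilon.
$$
For $Z\le\varepsilon^{1/2}$, the bound on $[U]$ and the Lipschitz bound on $\mathcal U$ give $D=\mathcal O(\varepsilon^{1/2})$. For $Z>\varepsilon^{1/2}$ the drag vanishes, and (5.1) gives
$$
\partial_TD-\partial_Z^2D=-\partial_Z\big(\alpha^2\Phi-\mathcal F[\mathcal U]+h_1\big)-\varepsilon^{-1}h_2,\qquad D(0)=0.
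$$

By (5.2) and Proposition 6.2,
$$
\|h_1\|_{L^\infty}\lessapprox\varepsilon^{2\sigma},\qquad\|\varepsilon^{-1}h_2\|_{L^2(dZ)}\lessapprox\varepsilon^{1/2}.
$$
Lemma 4.2 and Lemma 3.1 with $W=\mathcal U$ show that, for $Z>\varepsilon^{1/2}$,
$$
|\alpha^2\Phi-\mathcal F[\mathcal U]|\le Cd(T)+C\mathbf 1_{\{T\le\mu\}}+\mathcal O(\varepsilon^{1/4}).
$$
The constant multiplying $d$ involves only the Lipschitz constant of $\mathcal U$, so it is independent of $\varepsilon$.

Apply Duhamel's formula on $(\varepsilon^{1/2},\infty)$. We use the maximum principle for the boundary value, (3.2) for the divergence term, and $\|e^{T\Delta}\|_{L^2\to L^\infty}\lesssim T^{-1/4}$ for $h_2$. For small $\varepsilon$, this gives
$$
d(T)\le\varepsilon^\sigma+C\int_0^T(T-T')^{-1/2}d(T')\,dT'.
$$
Hence $d\lesssim\varepsilon^\sigma$. In particular, $\|U\|_{L^\infty}\le c_*+C\varepsilon^\sigma<U_*$.

All four inequalities in (2.7) are therefore strict at $t_*$, so $t_*=T_*/(\mu\varepsilon^2)$. This proves the estimate on $\bar u$. Finally, Lemma 4.1 and (2.1) give
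$$
\|\nabla\mathbf u^\circ\|+\|\nabla b\|\lessapprox a\varepsilon^{-1/2}\le\varepsilon^{1+10\sigma}.\qquad∎
$$

### 7.2 Proof of Theorem 1.2

(i) By Theorem 1.1 and rescaling, $\mathcal U^{k,\varepsilon}$ converges uniformly as $\varepsilon\to0$ to a function $\mathcal U^k$. This function solves (1.1) with each attenuation rate $r^{-2}$ replaced by $r^{-2}(1-k^2r^2)^{-1/2}$. Since $r\le2$, the ratio of the two rates lies in $[1,1+Ck^2]$. As $Ie^{-I}$ is bounded, the two fluxes evaluated at $\mathcal U^k$ differ by at most $Ck^2$. Lemma 3.1 for (1.1), together with (3.2) and Grönwall's inequality, gives $|\mathcal U^k-\mathcal U|\le Ck^2$.

(ii) For $\|W\|_{L^\infty}\le1/2$, Taylor's formula shows that the flux in (1.1) equals
$$
-4\,\mathsf{Re}\,e^{-Z}\int_0^ZW
$$
up to a uniform error $C\|W\|_{L^\infty}^2$. Take $\lambda$ and $\varphi$ from Lemma A.3, and choose $Z_1>0$ with $\varphi'(Z_1)\ne0$. Differentiating (A.1) shows that
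$$
W(T,Z)=\Re\big(e^{\lambda T}\varphi'(Z)/\varphi'(Z_1)\big)
$$
solves the linearization of (1.1). At the times $T_l=l\pi/\Im\lambda$,
$$
W(T_l,Z_1)=(-1)^le^{l\pi\Re\lambda/\Im\lambda}.
$$
Successive absolute values have ratio at least $e^\pi>2$.

The function $W(0,\cdot)$ vanishes at zero and at infinity. For small $h>0$ we can therefore choose $\mathcal U_0\in C_c^\infty(0,\infty)$ with $\|\mathcal U_0-hW(0)\|_{L^\infty}\le h^2$. The same Grönwall argument gives $|\mathcal U-hW|\le C_nh^2$ on $[0,T_n]$. We now choose $h$, then $k$, and finally $\varepsilon$ small. Part (i) proves the claim with $c=h/2$. ∎

**Remark 7.1.** The two restrictions on $\beta$ have different roles. The condition $\beta>2$ makes the Sobolev norm $a\varepsilon^{-1/2}$ of the wave field smaller than the damping rate, so no non-resonance condition is needed. The condition $\beta<3$ lets viscosity damp the modes that oscillate too slowly for cooling to act on their vorticity. We do not claim that this range is optimal. The proof does not cover attenuation by viscosity, a moving no-slip wall as in [16], or infinite intervals of slow time.

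## Appendix A Technical tools

### A.1 An interpolation inequality

**Lemma A.1.** *Every even $f\in H^2(\mathbb R)$ satisfies $[f]\lesssim\|A^{1/2}f\|^{1/2}\|Af\|^{1/2}$.*

*Proof.* Since $\rho_\varepsilon=\ell^{-2}\rho(\cdot/\ell)$, we may rescale to $\ell=1$. Put $X_1=\|A^{1/2}f\|$ and $X_2=\|Af\|$. From $X_1^2=\|f'\|^2+\int\rho f^2$ we obtain $\|f\|_{L^\infty(-1,1)}\lesssim X_1$. If $X_1\le X_2$, then $\|f''\|\lesssim X_2$, and Agmon's inequality proves the claim.

Suppose $X_2\le X_1$. On $[1,\infty)$ we have $f''=-Af$, so $|f'|^2\le2X_1X_2$ there. Let $y''=\rho y$ with $y(0)=1$ and $y'(0)=0$. Then $y'(1)>0$, and variation of constants gives $\|f-f(0)y\|_{C^1[0,1]}\lesssim X_2$. Hence $|f(0)|\lesssim|f'(1)|+X_2\lesssim(X_1X_2)^{1/2}$, and the claim follows. ∎

### A.2 Commutator estimates

**Lemma A.2.** *For $U\in H^2(\mathbb R)$, $p\in C^2(\mathbb R)$ and $D_z=-i\partial_z$,*
$$
\begin{aligned}
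\big\|[p(D_z),U]+iU'p'(D_z)\big\|&\lesssim(\|p'\|_{L^\infty}+\|p''\|_{L^\infty})\|U''\|,\\
\big\|[p(D_z),U']\big\|&\lesssim(\|p\|_{L^\infty}+\|p'\|_{L^\infty})\|U''\|.
\end{aligned}
$$

*Proof.* Write $h=m-m'$. Up to a constant, the Fourier kernels are
$$
\big(p(m)-p(m')-hp'(m')\big)\hat U(h)\qquad\text{and}\qquad\big(p(m)-p(m')\big)ih\hat U(h).
$$
Each is bounded by $2\min(1,|h|^{-1})|\widehat{U''}(h)|$ times the stated norm of $p$. By Cauchy–Schwarz, this function of $h$ has $L^1$ norm $\lesssim\|U''\|$. Young's convolution inequality concludes the proof. ∎

### A.3 An oscillatory unstable mode

The linearization of Plumb's model reduces to Bessel's equation; see [21, 22] for earlier analysis of this eigenvalue problem. We prove the statement that we need.

**Lemma A.3.** *For all sufficiently large $\mathsf{Re}$, there is $\lambda$ with $\Re\lambda\ge\Im\lambda>0$ such that the solution of*
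$$
\varphi''+(4\,\mathsf{Re}\,e^{-Z}-\lambda)\varphi=1,\qquad\varphi(0)=\varphi'(0)=0, \tag{A.1}
$$
*is bounded and satisfies $\varphi'(Z)\to0$ as $Z\to\infty$.*

*Proof.* Step 1: Reduction. Let $x_0=4\sqrt{\mathsf{Re}}$ and $\lambda=\varsigma^2/4$, with $\Re\varsigma>0$. The Bessel function $y(Z)=J_\varsigma(x_0e^{-Z/2})$ solves the homogeneous equation. Suppose that $\int_0^\infty y=0$. Then
$$
\varphi'y-\varphi y'=-\int_Z^\infty y.
$$
As $Z\to\infty$, we have $y'/y\to-\varsigma/2$ and $y^{-1}\int_Z^\infty y\to2/\varsigma$. It follows that $\varphi\to-1/\lambda$ and $\varphi'\to0$.

Weber's integral [10, §10.22] gives $\int_0^\infty J_\varsigma(x)x^{-1}dx=1/\varsigma$. The condition $\int_0^\infty y=0$ is therefore equivalent to
$$
\mathcal D(\varsigma):=\varsigma\int_{x_0}^\infty J_\varsigma(x)\frac{dx}x=1.
$$

Step 2: Asymptotics. Bessel's equation and two integrations by parts give
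$$
\int_{x_0}^\infty J_\varsigma\frac{dx}x=\frac{J_\varsigma'(x_0)}{x_0}+\frac{2J_\varsigma(x_0)}{x_0^2}+(\varsigma^2-4)\int_{x_0}^\infty J_\varsigma\frac{dx}{x^3}.
$$
We use Hankel's expansion with the error bound for complex order [10, §10.17(iv)]. For real $x\ge1+|\varsigma|^2$, it states that
$$
\Big|J_\varsigma(x)-\sqrt{\tfrac2{\pi x}}\cos\big(x-\tfrac{\pi\varsigma}2-\tfrac\pi4\big)\Big|\le C(1+|\varsigma|^2)x^{-3/2}e^{\pi|\Im\varsigma|/2}.
$$
Put $\varsigma_*=(\log x_0)^2$. Choose $\varsigma_0$ with $|\Re\varsigma_0-\varsigma_*|\le2$ and
$$
i\varsigma_*(2\pi)^{-1/2}x_0^{-3/2}e^{i(x_0-\pi/4-\pi\varsigma_0/2)}=1.
$$
Then $\Im\varsigma_0\sim\frac3\pi\log x_0$. Using $2J_\varsigma'=J_{\varsigma-1}-J_{\varsigma+1}$, we find that, as $x_0\to\infty$,
$$
\mathcal D(\varsigma)=e^{-i\pi(\varsigma-\varsigma_0)/2}+o(1)\qquad\text{uniformly for }|\varsigma-\varsigma_0|\le1.
$$
Rouché's theorem gives a solution of $\mathcal D(\varsigma)=1$ in this disc. Its argument is positive and tends to zero, so $\lambda=\varsigma^2/4$ has the required properties. ∎
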